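\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\Com}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Top}{\mathcal T}
\newcommand{\Dop}{\mathcal D}
\newcommand{\Sub}{\mathcal S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\i}{\mathrm i}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Whittle's formula and its correction]{Whittle's formula for continuous noisy data and its correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

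\begin{abstract}
This paper determines the Fisher information in a continuous record of a stationary Gaussian signal in white noise, for every length of the record and every noise intensity. Up to a squared logarithmic error, it is given by Whittle's formula with the Lebesgue measure replaced by the solution of an obstacle problem. The correction can change the constants and even the rates when the signal is analytic. The formula yields Local Asymptotic Normality (LAN) and efficiency of the maximum likelihood estimator in joint large time and small noise regimes. Applications include the Gaussian and Cauchy covariances and the mixed fractional Brownian motion.
\end{abstract}
\maketitle

\section{Introduction}

Estimating the spectrum of a Gaussian signal from a noisy record is a classical problem in statistics of random processes. In continuous time the data are usually modeled by
\begin{equation}\label{model}
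X^T:=\big(Z_t+\sqrt\eps B_t,\ t\in[0,T]\big),
\end{equation}
where $B$ is a standard Brownian motion, $\eps>0$ is known, and $Z$ is an independent centered Gaussian process with
$$
\E\Big(\int\varphi\,dZ\Big)^2=\frac1{2\pi}\int_\Real|\widehat\varphi(\lambda)|^2f_\theta(\lambda)d\lambda .
$$
Thus the even function $f_\theta\ge0$ is the spectral density of the signal $\dot Z$, and $\theta\in\Theta\subset\Real^d$ is the unknown parameter. The density
\begin{equation}\label{fbm}
f_\theta(\lambda)=\sigma^2\,\Gamma(2H+1)\sin(\pi H)\,|\lambda|^{1-2H}
\end{equation}
gives the mixed fractional Brownian motion (fBm). The density $\sigma^2e^{-\beta\lambda^2}$ gives the Gaussian covariance function, widely used in spatial statistics and machine learning.

The attainable accuracy is governed by the Fisher information matrix $\I$, which can rarely be computed exactly. It is customary to replace it by Whittle's formula
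\begin{equation}\label{whittle}
\I^W=\frac T{4\pi}\int_\Real\nabla\log F_\theta\,(\nabla\log F_\theta)^\top d\lambda,\qquad F_\theta:=1+f_\theta/\eps .
\end{equation}
This amounts to treating the record as a set of independent observations at equally spaced frequencies, $T/2\pi$ of them per unit of bandwidth.

Chigansky and Kleptsyna \cite{CK} justified \eqref{whittle} for the mixed fBm with $H>\frac34$, both as $T\to\infty$ and as $\eps\to0$. They drew attention to the lack of a general theory in continuous time, and left efficiency of the maximum likelihood estimator (MLE) open. On the other hand, the rates recently found in \cite{QBL} for the Gaussian covariance differ from those predicted by \eqref{whittle}. This raises two questions: when is Whittle's formula correct, and what takes its place otherwise?

We answer them by a single non-asymptotic estimate. The record does behave as a set of independent observations, but their frequencies need not be equally spaced. They follow a measure $\nu$, found from an obstacle problem with obstacle $\frac12\log F_\theta$, and
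\begin{equation}\label{J}
\I\approx\J:=\frac12\int_\Real\nabla\log F_\theta\,(\nabla\log F_\theta)^\top d\nu .
\end{equation}
The error is of the order of a squared logarithm, for all $T$ and $\eps$. The assumption on the signal is mild: any bounded piecewise monotone spectral density is allowed, including band-limited ones. The measure $\nu$ is close to $\frac T{2\pi}d\lambda$ when $\log(1/\eps)$ is small compared with the time-bandwidth product, and can be very different otherwise.

Section \ref{sec:bac} recalls the LAN property and defines $\nu$. The results are stated in Section \ref{sec:main} and related to earlier work in Section \ref{sec:dis}. Sections \ref{sec:prev}--\ref{sec:ex} contain the proofs.

\section{The LAN property and the mode measure}\label{sec:bac}

\subsection{The LAN property}
We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. Let $W(G)$ be the operator on $L^2(0,T)$ with the quadratic form $\frac1{2\pi}\int|\widehat\varphi|^2G\,d\lambda$. Then
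$$
\|W(G)\|\le\|G\|_\infty,\qquad \|W(G)\|_2^2\le\tfrac T{2\pi}\|G\|_{L^2}^2,\qquad \|W(G)\|_1\le\tfrac T{2\pi}\|G\|_{L^1}.
$$
The normalized observations $\eps^{-1/2}\int\varphi\,dX$ have covariance operator $W_\theta:=W(F_\theta)\ge1$. Their laws $\P_\theta$ are equivalent when the differences $W_\theta-W_{\theta'}$ are Hilbert--Schmidt. For a given $F$, put
$$
\Top(h):=W(F)^{-1/2}W(hF)W(F)^{-1/2}.
$$
With $F=F_{\theta_0}$ and $h_i=\partial_i\log F_\theta|_{\theta_0}$, the Fisher information at $\theta_0$ is
\begin{equation}\label{fisher}
\I_{ij}=\tfrac12\tr\Top(h_i)\Top(h_j).
\end{equation}

\begin{defn}
A sequence of models is LAN at $\theta_0$ with rate matrices $\phi$ if, for every $u\in\Real^d$,
$$
\log\frac{d\P_{\theta_0+\phi u}}{d\P_{\theta_0}}=u^\top\Delta-\tfrac12|u|^2+o_\P(1),
$$
where $\Delta$ converges weakly to $N(0,\Id)$ under $\P_{\theta_0}$. An estimator $\widehat\theta$ is efficient if $\phi^{-1}(\widehat\theta-\theta_0)=\Delta+o_\P(1)$.
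\end{defn}

An efficient estimator attains H\'ajek's local minimax bound for bounded continuous bowl-shaped loss functions, see \cite[Ch.~8]{vdV}.

\subsection{The mode measure}
Throughout, $a:=T/2$ and $z=x+\i y$. For a bounded function $\psi$ on $\Real$, let $\Sub_\psi$ be the class of subharmonic functions $V$ on $\Com$ such that
$$
V\le-\psi\ \text{ on }\Real,\qquad V(z)-a|y|\ \text{ is bounded from above}.
$$
Let $U_\psi$ be the upper semicontinuous regularization of $\sup\Sub_\psi$. By the Phragm\'en--Lindel\"of principle and Perron's method \cite{Ra}, $U_\psi$ is subharmonic, even in $y$ and harmonic off $\Real$, and
\begin{equation}\label{Ubasic}
a|y|-\sup\psi\le U_\psi\le a|y|-\inf\psi,\qquad |U_\psi-U_{\psi'}|\le\|\psi-\psi'\|_\infty .
\end{equation}
Its Riesz measure $\nu_\psi$, the Laplacian of $U_\psi$ divided by $2\pi$, is therefore a non-atomic measure on $\Real$.

\begin{defn}\label{def:reg}
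Let $L\ge2$, $0<\ell\le1/T$ and $b\ge0$. A Borel function $F$ is $(L,\ell,b)$-regular if $1\le F\le e^L$ and every $x\in\Real$ lies in a closed interval of length $\ell$ on which $F\ge e^{-b}F(x)$. A \emph{mode measure} of $F$ is any $\nu=\nu_\psi$ with $|\log F-2\psi|\le b$.
\end{defn}

If $f$ has the interval property in this definition, then so does $1+f/\eps$, with the same $\ell$ and $b$ for all $\eps$. The property holds for all small $\ell$ if $\log f$ is uniformly continuous. It also holds if $f$ is bounded and has finitely many intervals of monotonicity, with one-sided limits taken as the values at the jumps.

To interpret $\nu$, write $U_\psi=a|y|-\mathcal Pu$, where $\mathcal Pu$ is the Poisson integral of $u=-U_\psi|_\Real$. In terms of the half-Laplacian $|D|$,
$$
\nu=\tfrac T{2\pi}d\lambda+\tfrac1\pi|D|u,
$$
and $u$ is the least majorant of $\psi$ for which the right hand side is nonnegative. If $F$ is smooth and $\frac T{2\pi}+\frac1{2\pi}|D|\log F\ge0$, this function is the density of $\nu$. In general, $\nu$ can vanish on whole bands of frequencies.

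\section{Main results}\label{sec:main}

\subsection{The information formula}
For a real, right-continuous function $h$ of bounded variation which vanishes at $\pm\infty$, define
$$
[h]:=\int_\Real M(\lambda)^2|dh(\lambda)|,\qquad M(\lambda):=\log\frac{L+T|\lambda|}{T\ell}.
$$
Note that $\|h\|_\infty\le C[h]$. Note also that $M$ depends on the noise intensity only through $\log L$, which is of order $\log\log(1/\eps)$.

\begin{thm}\label{thm:main}
Let $F$ be $(L,\ell,b)$-regular and let $\nu$ be a mode measure of $F$. There exist real frequencies $(x_j)$ and an orthonormal basis $(e_j)$ of the complex space $L^2(0,T)$, determined by $F$ and $T$, for which the following estimates hold with a constant $C$ depending only on $b$.

\smallskip\noindent
1) For every bounded interval $I$,
$$
\big|\#\{j:x_j\in I\}-\nu(I)\big|\le CM(|I|)^2 .
$$
2) Let $\Dop(h)$ be the diagonal operator $e_j\mapsto h(x_j)e_j$. Then
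$$
\|\Top(h)-\Dop(h)\|_1\le C[h].
$$
3) For $h,g\in L^2(\Real)$ with finite $[h]$ and $[g]$,
\begin{equation}\label{main}
\Big|\tr\Top(h)\Top(g)-\int_\Real hg\,d\nu\Big|\le C\big(\|h\|_\infty[g]+\|g\|_\infty[h]\big).
\end{equation}
\end{thm}

In view of \eqref{fisher}, assertion (3) is the precise form of \eqref{J}. The next result bounds the error of the uncorrected formula.

\begin{cor}\label{cor:W}
For every bounded interval $I$,
\begin{equation}\label{nuleb}
\Big|\nu(I)-\frac{T|I|}{2\pi}\Big|\le CL\log\Big(2+\frac{T|I|}L\Big).
\end{equation}
Consequently, \eqref{main} holds with $\frac T{2\pi}d\lambda$ in place of $\nu$ and $CL$ in place of $C$.
\end{cor}

In particular, for a fixed regular model $\I=\I^W+O(\log^2T)$ as $T\to\infty$, provided that $h_i\in L^2$ and $\int\log^2(2+|\lambda|)|dh_i|<\infty$.

Theorem \ref{thm:main} also covers discrete time. Let $\Gamma_n(G)$ be the $n\times n$ Toeplitz matrix with symbol $G$.

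\begin{cor}\label{cor:T}
Let $T=n$ be an integer. Let $F$ and $h$ be $2\pi$-periodic, with $F$ regular, and let $\nu=\nu_\psi$ for $\psi=\frac12\log F$. Then
$$
\Big|\tr\big(\Gamma_n(F)^{-1}\Gamma_n(hF)\big)^2-\int_0^{2\pi}h^2d\nu\Big|\le CM(2\pi)^2\|h\|_{BV}^2,
$$
where $\|h\|_{BV}$ is the sum of $\|h\|_\infty$ and the variation of $h$ over a period.
\end{cor}

\subsection{LAN and efficiency}
Let $T$, $\eps$, $\Theta$, $\theta_0$ and the family $f_\theta$ depend on a variable $N\to\infty$, which plays the role of the sample size. Suppose that $\Theta$ is a closed box of diameter at most $N^C$ containing a ball of fixed radius around $\theta_0$, and that $\theta\mapsto f_\theta$ is a $C^2$ map into $L^2\cap L^\infty$. Suppose also that all $F_\theta$ are $(L,\ell,b)$-regular, where $L$ and $\ell$ may depend on $N$ but $b$ does not.

Let $\nu$ be a mode measure of $F_{\theta_0}$ and let $\J$ be the matrix \eqref{J} at $\theta_0$. The following conditions are understood entrywise and uniformly in $\theta$.
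\begin{enumerate}
\item[(A1)] $[\nabla\log F_{\theta_0}]\le N^{o(1)}$ and $\lambda_{\min}(\J)\ge N^{1-o(1)}$.
\item[(A2)] For $|\theta-\theta_0|\le N^{-1/4}$, the function $r_\theta=\nabla^2F_\theta/F_{\theta_0}$ satisfies $[r_\theta]\le N^{o(1)}$ and $\int r_\theta^2d\nu\le N^{1+o(1)}$.
\item[(A3)] For $|\theta-\theta_0|\ge N^{-1/4}$, the function $g_\theta=(F_\theta-F_{\theta_0})/(F_\theta+F_{\theta_0})$ satisfies $[g_\theta]\le N^{o(1)}$ and $\int g_\theta^2d\nu_\theta\ge N^{1/4}$, where $\nu_\theta$ is a mode measure of $\frac12(F_\theta+F_{\theta_0})$.
\item[(A4)] $L^2\ell^{-1}\|\nabla\log F_\theta\|_{L^2}^2\le N^C$ for all $\theta\in\Theta$.
\end{enumerate}

\begin{thm}\label{thm:lan}
Under (A1)--(A4), $\J^{-1/2}\I\J^{-1/2}\to\Id$, the model is LAN at $\theta_0$ with $\phi=\J^{-1/2}$, and the MLE over $\Theta$ is efficient.
\end{thm}

\subsection{Smooth signals}
Fix $\alpha>0$ and consider
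\begin{equation}\label{smooth}
f_\theta(\lambda)=\sigma^2e^{-\beta|\lambda|^\alpha},\qquad\theta=(\log\sigma^2,\log\beta)\in\Theta,
\end{equation}
where $\Theta$ is a compact rectangle. The cases $\alpha=1$ and $\alpha=2$ correspond to the Cauchy and the Gaussian covariance functions. At an interior true value of the parameter put
$$
L:=\log(\sigma^2/\eps),\qquad R:=(L/\beta)^{1/\alpha},\qquad\psi(\lambda):=\tfrac12\big(L-\beta|\lambda|^\alpha\big)_+ .
$$
Thus $[-R,R]$ is the band in which the signal exceeds the noise.

\begin{thm}\label{thm:smooth}
Let $\eps\to0$, and let $T=T(\eps)$ be any function bounded away from zero.

\smallskip\noindent
1) The conclusions of Theorem \ref{thm:lan} hold with $\nu=\nu_\psi$.

\smallskip\noindent
2) Whittle's formula is correct, that is, $(\I^W)^{-1/2}\I(\I^W)^{-1/2}\to\Id$, if and only if $L/(TR)\to0$.

\smallskip\noindent
3) For fixed $T$, the entries of $\I$ are asymptotically equivalent to
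$$
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|ccc}
&\I_{11}&-\I_{12}&\I_{22}\\ \hline
\alpha<1&\dfrac{TR}{2\pi}&\dfrac{TRL}{2\pi(\alpha+1)}&\dfrac{TRL^2}{2\pi(2\alpha+1)}\\
\alpha=1&\dfrac{\mathbf KL}{2\pi\mathbf K'}&\dfrac{\pi TL^2}{16\beta k\mathbf K'^2}&\dfrac{\pi(\mathbf K-\mathbf E)L^3}{24k^2\mathbf K'^3}\\
\alpha>1&\dfrac{m_\eps}2&\dfrac{m_\eps^2}{2\alpha}&\dfrac{c_\alpha m_\eps^3}2
\end{array}
$$
Here $\mathbf K$ and $\mathbf E$ are the complete elliptic integrals with modulus $k=\tanh(\pi T/2\beta)$, and $\mathbf K'$ is the integral of the first kind with modulus $k'=\sqrt{1-k^2}$. Further,
$$
m_\eps=\frac\alpha{2(\alpha-1)}\frac L{\log L},\qquad
c_\alpha=\frac{\sqrt\pi\,\Gamma(\frac\alpha2)^2\,\Gamma(\alpha+\frac12)}{3\,\Gamma(\frac{\alpha+1}2)^2\,\Gamma(\alpha+1)} .
$$
\end{thm}

Thus on a fixed interval Whittle's formula is correct for $\alpha<1$, has wrong constants for $\alpha=1$, and has wrong rates for $\alpha>1$. For the Gaussian covariance, $c_2=\frac12$ and $m_\eps=L/\log L$. The MLE of $\log\sigma^2$ and $\log\beta$ then have the asymptotic variances $4/m_\eps$ and $8/m_\eps^3$, whatever the value of $T$. Whittle's formula would predict the orders $L^{-1/2}$ and $L^{-5/2}$.

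\subsection{Mixed fBm}
The density \eqref{fbm} is unbounded, but the pole can be removed at a negligible cost.

\begin{thm}\label{thm:fbm}
Let $f_\theta$ be given by \eqref{fbm}, where $\theta=(H,\sigma^2)$ ranges over a compact subset of $(\frac34,1)\times(0,\infty)$ with $\theta_0$ in its interior. Let $T/\eps\to\infty$ in any manner, with $T$ and $1/\eps$ bounded away from zero. Then the model is LAN at $\theta_0$ with $\phi=(\I^W)^{-1/2}$, and the MLE is efficient.
\end{thm}

\section{A discussion}\label{sec:dis}

\subsection{On Whittle's formula}
The formula originates in \cite{Wh} and was extended to sequences with long memory in \cite{Da}. The early continuous time theory is surveyed in \cite{DY}. Large time LAN results for fixed spectral densities, under various structural assumptions, appear in \cite{Gi,SZ}. The proof in \cite{CK} uses the explicit form of \eqref{fbm}, and its small noise part rests on self-similarity. Theorem \ref{thm:fbm} contains both regimes of \cite{CK} and all the joint ones, and settles the question about the MLE. High frequency samples of the mixed fBm are treated in \cite{CS}, and power law spectra on a fixed domain in \cite{Ca}.

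\subsection{On smooth signals}
The closest statistical work is that of Qaqish, Banerjee and Li \cite{QBL}. For the Gaussian covariance and $n$ noisy samples in a fixed domain, they prove that the MLE is asymptotically normal and find the order of the Fisher information. Their rates in dimension one agree with ours when $\eps\asymp1/n$. Their main theorem gives two-sided bounds for the normalized information of the covariance parameters, rather than its limit.

Their setting is wider than ours in that it allows several dimensions, scattered designs and an unknown noise variance. In one dimension, our results give the exact constants, apply to general spectral densities and allow $T$ to vary. We do not treat random fields, and we do not know whether the square of the logarithm in Theorem \ref{thm:main} is necessary.

\subsection{On the Wiener--Hopf operators}
The density $\frac T{2\pi}+\frac1{2\pi}|D|\log F$ is the variational derivative of the two leading terms in Kac's formula for $\log\det W(F)$, see \cite{Kac}. Theorem \ref{thm:main} describes what happens when the second term is no longer small.

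For fixed $T$, Widom \cite{Wi} found the logarithmic asymptotics of the eigenvalues of $W(f)$ for sublinear, linear and superlinear growth of $-\log f$. The first column of the table in Theorem \ref{thm:smooth} is in essence his eigenvalue count. The other two columns depend on the eigenfunctions as well. Much sharper results than ours are available for two-valued symbols, see \cite{Sl,LW,BDIK,CC}.

\subsection{On the method}
The ingredients of the proof have classical sources. The envelope $U_\psi$ is, up to sign, the least superharmonic majorant used by Koosis \cite{Ko} in the Beurling--Malliavin theory. It is the Paley--Wiener analog of the weighted extremal function of \cite{ST}. Entire functions are constructed by discretizing a Riesz measure, as in \cite{LS}. The use of de Branges spaces for Gaussian processes goes back to \cite{DM}. Finite rank comparisons between compressions and zeros are familiar for orthogonal polynomials \cite{Si,BD}. The localization of the MLE follows the ideas of \cite{IKh}.

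\section{The proofs preview}\label{sec:prev}

Let $\Hs$ be the space of entire functions of exponential type at most $a$, square integrable on $\Real$, with the norm $\|g\|^2=\int|g|^2F\,d\lambda$. Denote its reproducing kernel by $K(z,z')$ and put
$$
K(z):=K(z,z)=\sup\{|g(z)|^2:\|g\|\le1\}.
$$
By the Paley--Wiener theorem, the Fourier transform of $W(F)^{-1/2}\varphi$, multiplied by $(2\pi)^{-1/2}e^{\i az}$, defines a unitary map of $L^2(0,T)$ onto $\Hs$. This map turns $\Top(h)$ into the compression to $\Hs$ of multiplication by $h$ in $L^2(Fd\lambda)$. In particular,
\begin{equation}\label{easy}
\|\Top(h)\|\le\|h\|_\infty,\qquad\|\Top(h)\|_p^p\le\int|h|^pKF\,d\lambda,\quad p=1,2 .
\end{equation}

We describe $K(z)$ in two ways. First, $\frac12\log K$ coincides with $U_\psi$ up to a logarithmic error. Second, de Branges' theory expresses $K$ through an entire function $A$ with real zeros $x_j$. Comparison of the two descriptions shows that the zeros follow $\nu$.

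The kernels at these zeros form the basis $(e_j)$. In this basis the operators $\Top\big(1/(\lambda-z)\big)$ are diagonal up to rank one. Integration in $z$ extends the approximate diagonalization to indicators of intervals, and then to functions of bounded variation. Once Theorem \ref{thm:main} is proved, the statistical assertions reduce to estimates on $\nu$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf}

In this section, constants depend only on $b$. Put $\psi_0=\frac12\log F$, $U_0=U_{\psi_0}$ and $\delta=\ell/(16L^2)$. Since $T\ell\le1$,
\begin{equation}\label{logs}
\log\Big(2+\frac{L/T+t}\delta\Big)\le CM(t),\quad t\ge0 .
\end{equation}

\subsection{The reproducing kernel}

\begin{lem}\label{lem:up}
For all $x\in\Real$ and $z\in\Com$,
\begin{gather}
U_0(z)\le-\psi_0(x)+C\quad\text{if }|z-x|<4\delta,\label{loc}\\
K(x)F(x)\le C/\delta,\qquad\delta K(z)\le Ce^{2U_0(z)}.\label{Kup}
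\end{gather}
\end{lem}

\begin{proof}
Let $I=[x_1,x_2]\ni x$ be the interval from Definition \ref{def:reg}, and let $G$ be the Green function of $\Com\setminus I$ with pole at infinity. Since $\cosh G(z)=(|z-x_1|+|z-x_2|)/\ell$, we have $G(z)\le2\sqrt{|z-x|/\ell}$. Also, $|y|\le\ell$ in the ellipse $\{G\le1\}$.

Take $V\in\Sub_{\psi_0}$. The function $V+\psi_0(x)-b/2$ is nonpositive on $I$ and does not exceed $a\ell+L/2\le L$ in the ellipse. By the maximum principle it is at most $LG$ there, and $LG\le1$ for $|z-x|\le4\delta$. This proves \eqref{loc}.

Now let $0\ne g\in\Hs$ and $g^*=\sup_\Real|g|F^{1/2}$. Then $\log|g/g^*|\in\Sub_{\psi_0}$, so that $|g|\le g^*e^{U_0}$ on $\Com$. Choose $x$ with $|g(x)|F(x)^{1/2}\ge g^*/2$. By \eqref{loc}, $|g(z)|\le C|g(x)|$ for $|z-x|<4\delta$. Cauchy's estimate then gives $|g|\ge|g(x)|/2$ within distance $c\delta$ from $x$. Integrating over the part of this neighborhood which lies in $I$, we get $\|g\|^2\ge c\delta(g^*)^2$. Both bounds in \eqref{Kup} follow.
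\end{proof}

\begin{lem}\label{lem:low}
For $y\ge\delta$,
\begin{equation}\label{two}
\big|\tfrac12\log\big(\delta K(z)\big)-U_\psi(z)\big|\le CM(y).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Ubasic} we may take $\psi=\psi_0$. In view of \eqref{Kup}, it remains to bound $K(z_0)$ from below at a point $z_0=x_0+\i y_0$ with $y_0\ge\delta$.

Let $V=(1-1/L)U_0$ and let $n(t)$ be a distribution function of its Riesz measure. Put $\xi=\lfloor n\rfloor-n\in(-1,0]$ and
$$
v(z)=\int_\Real\xi(t)\Re\Big(\frac1{z-t}+\frac t{1+t^2}\Big)dt,\quad y\ne0 .
$$
The function $v$ is even in $y$ and locally integrable, and its distributional Laplacian is $2\pi\,d\xi$. Hence the Laplacian of $V+v$ is $2\pi\,d\lfloor n\rfloor$, and $V+v=\log|\Phi|$ off $\Real$ for some entire function $\Phi$.

Since $\int(z-t)^{-2}dt=0$,
$$
|\nabla v(z)|=\Big|\int_\Real\frac{\xi(t)+\frac12}{(z-t)^2}dt\Big|\le\frac\pi{2|y|}.
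$$
So $v$ is $2$-Lipschitz in the hyperbolic metric of the upper half-plane. The hyperbolic distance from $\zeta$ to $z_0$ is at most $\log\big(|\zeta-\bar z_0|^2/(y_0\Im\zeta)\big)$. Therefore, for all nonreal $\zeta$,
$$
v(\zeta)\le v(z_0)+2\log\frac{(|\zeta-x_0|+y_0)^2}{y_0|\Im\zeta|}.
$$
The mean of $\log(1/|\Im\zeta|)$ over a disc of radius $\delta$ is at most $\log(1/\delta)+C$. The submean inequality for $\log|\Phi|$ thus gives, for all $z\in\Com$,
\begin{equation}\label{Phi}
|\Phi(z)|\le Ce^{v(z_0)}\Big(\frac{|z-x_0|+y_0}\delta\Big)^4\sup_{|\zeta-z|\le\delta}e^{V(\zeta)}.
\end{equation}
For real $z$, the last factor is at most $CF(z)^{-1/2}$ by \eqref{loc}, because $\psi_0/L\le\frac12$.

Put $\eta=a/(5L)$ and $\Lambda=(\eta^{-1}+y_0)/\delta$, and define
$$
g(z)=\Phi(z)\Big(\frac{\sin\eta(z-x_0)}{\eta(z-x_0)}\Big)^5 .
$$
By \eqref{Phi}, $g$ has exponential type at most $(1-1/L)a+5\eta=a$, and
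$$
\|g\|^2\le Ce^{2v(z_0)}\int_\Real\Big(\frac{|t|+y_0}\delta\Big)^8\min\big(1,|\eta t|^{-10}\big)dt\le Ce^{2v(z_0)}\delta\Lambda^9 .
$$
On the other hand, $U_0(z_0)/L\le5\eta y_0$ and $t^{-1}\sinh t\ge e^t/(1+2t)$. Hence
$$
|g(z_0)|\ge e^{v(z_0)+U_0(z_0)}(1+2\eta y_0)^{-5}\ge c\,e^{v(z_0)+U_0(z_0)}\Lambda^{-5}.
$$
Thus $\delta K(z_0)\ge c\,e^{2U_0(z_0)}\Lambda^{-19}$, and \eqref{logs} completes the proof.
\end{proof}

\subsection{A discrepancy estimate}
Call a subharmonic function $V$ a \emph{potential} if it is even in $y$, satisfies $V\le C(1+|z|)$, and has its Riesz measure $\mu$ on $\Real$. The Hadamard representation \cite[Theorem 4.2]{HK} expresses $V$ as the sum of an affine function of $x$ and the canonical integral of genus one with respect to $\mu$. In particular, for $y>0$,
\begin{equation}\label{poisson}
\partial_yV(z)=\int_\Real\frac y{|z-t|^2}d\mu(t),\qquad\mu([x-y,x+y])\le2y\,\partial_yV(z).
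\end{equation}

Fix $\eta>0$ and an interval $I$ with endpoints $x_1<x_2$. Let $\gamma$ be the path from $x_1+\i\eta$ to $x_2+\i\eta$ along the left, upper and right sides of the square $I\times[\eta,\eta+|I|]$. Then
\begin{equation}\label{path}
\int_\gamma\frac{|dz|}y\le C\log\Big(2+\frac{|I|}\eta\Big),
\end{equation}
and by Cauchy's theorem
\begin{equation}\label{chi}
\chi(t):=\frac1\pi\int_I\frac{\eta\,dx}{(t-x)^2+\eta^2}=\frac1\pi\Im\int_\gamma\frac{dz}{t-z}.
\end{equation}
At distance $s$ from the nearest endpoint of $I$ we have $|\chi-\one_I|\le C\min(1,\eta/s,\eta|I|/s^2)$. So if a measure $\mu$ gives mass at most $\mu^*$ to every interval of length $\eta$, then
\begin{equation}\label{smoothing}
\int|\chi-\one_I|\,d\mu\le C\mu^*\log(2+|I|/\eta).
\end{equation}

\begin{lem}\label{lem:disc}
Let $V_1,V_2$ be potentials with Riesz measures $\mu_1,\mu_2$, and let $\Psi$ be a nondecreasing function. Suppose that $|\nabla(V_1-V_2)|\le\Psi(y)/y$ for $y\ge\eta$, and that $\partial_yV_1\le\Psi(\eta)/\eta$ for $y=\eta$. Then
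$$
|\mu_1(I)-\mu_2(I)|\le C\Psi(\eta+|I|)\log(2+|I|/\eta).
$$
\end{lem}

\begin{proof}
By \eqref{poisson}, both measures give mass at most $C\Psi(\eta)$ to intervals of length $\eta$. Hence \eqref{smoothing} allows us to replace $\one_I$ by $\chi$. Again by \eqref{poisson},
$$
\pi\int\chi\,d(\mu_1-\mu_2)=\int_I\partial_y(V_1-V_2)(x+\i\eta)\,dx .
$$
Since $V_1-V_2$ is harmonic in the upper half-plane, this flux equals the flux of its gradient across $\gamma$. The latter is estimated by \eqref{path}.
\end{proof}

\subsection{The basis}
We use the following facts from \cite[Theorems 19, 22, 23]{dB}. Consider a nonzero Hilbert space of entire functions with continuous point evaluations. Suppose that $g\mapsto\overline{g(\bar z)}$ is an isometry of the space, and that so is multiplication by $(z-\bar\zeta)/(z-\zeta)$ on the functions vanishing at a nonreal point $\zeta$. Suppose also that the functions have no common real zero. Then there is an entire function $A$, real on $\Real$ and with only real simple zeros $x_j$, such that
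$$
e_j(z):=\frac{K(z,x_j)}{\sqrt{K(x_j)}}=c_j\frac{A(z)}{z-x_j}
$$
form an orthonormal basis, where $c_j$ are constants.

The space $\Hs$ satisfies these assumptions. Since $e_j\in\Hs$, the function $A$ is of exponential type. Thus $\log|A|$ is a potential, with Riesz measure $\mu=\sum_j\delta_{x_j}$. Put $\Xi(h)=\Top(h)-\Dop(h)$.

\begin{lem}\label{lem:int}
For every bounded interval $I$,
$$
\|\Xi(\one_I)\|_1\le CM(|I|),\qquad|\mu(I)-\nu(I)|\le CM(|I|)^2 .
$$
\end{lem}

\begin{proof}
Let $y>0$ and $r_z(t)=1/(t-z)$. The coefficients of $g\in\Hs$ in the basis $(e_j)$ are $g(x_j)/\sqrt{K(x_j)}$. If $g(z)=0$, then $r_zg\in\Hs$, and so $\Top(r_z)g=r_zg=\Dop(r_z)g$. Hence $\Xi(r_z)$ has rank at most one, and
\begin{equation}\label{rank}
\|\Xi(r_z)\|_1\le2/y .
\end{equation}
Taking the trace of the imaginary part and using \eqref{poisson}, \eqref{easy} and \eqref{Kup}, we get
\begin{equation}\label{dA}
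\partial_y\log|A(z)|=\tr\Dop(\Im r_z)\le C/\delta+2/y .
\end{equation}

Set $\eta=2\delta$. By \eqref{dA} and \eqref{Kup}, both $\mu$ and $KFd\lambda$ give mass at most $C$ to intervals of length $\eta$. Therefore \eqref{easy}, \eqref{smoothing} and \eqref{logs} yield $\|\Xi(\chi-\one_I)\|_1\le CM(|I|)$. By \eqref{chi}, \eqref{rank} and \eqref{path}, the same bound holds for $\Xi(\chi)$. This proves the first estimate.

For the second, write
$$
K(z)=\sum_j|e_j(z)|^2=\frac{|A(z)|^2q(z)}y,\qquad q(z):=\sum_j\frac{|c_j|^2y}{|z-x_j|^2}.
$$
The function $q$ is positive and harmonic in the upper half-plane. By Harnack's inequality, $\log(q/y)$ has oscillation at most $C$ on the disc with center $z$ and radius $y/2$. If $y\ge\eta$, Lemma \ref{lem:low} shows that the harmonic function $\log|A|-U_\psi$ has oscillation at most $CM(y)$ on this disc. Its gradient at $z$ is therefore at most $CM(y)/y$. In view of \eqref{dA}, Lemma \ref{lem:disc} applies with $V_1=\log|A|$, $V_2=U_\psi$ and $\Psi=CM$.
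\end{proof}

\subsection{Completion of the proof}
Assertion (1) is contained in Lemma \ref{lem:int}. Let $I_t=[0,t)$ for $t>0$ and $I_t=[t,0)$ for $t<0$. A function with finite $[h]$ has the representation
\begin{equation}\label{mix}
h=\int_{t<0}\one_{I_t}\,dh(t)-\int_{t>0}\one_{I_t}\,dh(t),
\end{equation}
so assertion (2) follows from the same lemma.

Let $h,g$ be as in (3). The operators $\Top(h)$ and $\Top(g)$ are Hilbert--Schmidt by \eqref{easy} and \eqref{Kup}. By (2), so are $\Dop(h)$ and $\Dop(g)$, and
$$
\Big|\tr\Top(h)\Top(g)-\int hg\,d\mu\Big|\le\|\Xi(h)\|_1\|g\|_\infty+\|h\|_\infty\|\Xi(g)\|_1 .
$$
For compactly supported $\varphi$, (1) and \eqref{mix} give $|\int\varphi\,d(\mu-\nu)|\le C[\varphi]$. Multiplication by $\one_{[-r,r)}$ at most doubles $[\varphi]$, and $[hg]\le\|h\|_\infty[g]+\|g\|_\infty[h]$. Apply this to the truncations of $h^2$ and $g^2$ and let $r\to\infty$, to see that $h,g\in L^2(\nu)$. Applying it to the truncations of $hg$ then gives \eqref{main}. \qed

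\subsection{Proofs of the corollaries}
By \eqref{Ubasic}, the function $U_\psi-a|y|$ is bounded by $CL$, so its gradient is at most $CL/y$. Lemma \ref{lem:disc} with $V_1=a|y|$, $\eta=L/T$ and $\Psi=CL$ gives \eqref{nuleb}. The rest of Corollary \ref{cor:W} follows from \eqref{mix} as above.

In the setting of Corollary \ref{cor:T}, the measure $\nu$ is periodic. The functions $h_m=h\one_{[0,2\pi m)}$ and $h_m^2$ are mixtures of indicators of intervals of length at most $2\pi$. The total weights are at most $Cm\|h\|_{BV}$ and $Cm\|h\|_{BV}^2$ respectively. Lemma \ref{lem:int} therefore gives
$$
\Big|\frac1m\tr\Top(h_m)^2-\int_0^{2\pi}h^2d\nu\Big|\le CM(2\pi)^2\|h\|_{BV}^2 .
$$

Up to a unimodular factor, each $g\in\Hs$ has the form $\int_0^1e^{\i\lambda s}p_s(\lambda)ds$, where $p_s$ lies in the span of $1,\dots,e^{\i(n-1)\lambda}$. Parseval's identity gives $\|g\|^2=\int_0^1\int_0^{2\pi}|p_s|^2F\,d\lambda\,ds$. Hence
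$$
|K(\lambda,\lambda')|=|K_n(\lambda,\lambda')|\,\Big|\int_0^1e^{\i(\lambda-\lambda')s}ds\Big|,
$$
where $K_n$ is the reproducing kernel of this span in $L^2([0,2\pi],Fd\lambda)$. Since $\sum_j|\int_0^1e^{\i(\lambda+2\pi j)s}ds|^2=1$, we obtain
$$
\frac1m\tr\Top(h_m)^2\xrightarrow[m\to\infty]{}\int_0^{2\pi}\!\!\int_0^{2\pi}(hF)(\lambda)(hF)(\lambda')|K_n(\lambda,\lambda')|^2d\lambda\,d\lambda' .
$$
The limit is the Toeplitz trace in question. \qed

\section{Proof of Theorem \ref{thm:lan}}\label{sec:lan}

\subsection{Sufficient conditions}
Write $W_0=W_{\theta_0}$ and $\|G\|_{W,p}=\|W^{-1/2}GW^{-1/2}\|_p$, where $p=\infty$ stands for the operator norm. Theorem \ref{thm:main}(3), together with \eqref{easy} and \eqref{Kup}, turns (A1)--(A4) into the following estimates. For (G3), note that $\frac12(F_\theta+F_{\theta_0})$ is $(L,\ell,b+1)$-regular.
\begin{enumerate}
\item[(G1)] $\lambda_{\min}(\J)\ge N^{1-o(1)}$, $\ \J^{-1/2}\I\J^{-1/2}=\Id+O(N^{-1/2})$, and $\|\nabla W_{\theta_0}\|_{W_0,\infty}\le N^{o(1)}$.
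\item[(G2)] $\|\nabla^2W_\theta\|_{W_0,\infty}\le N^{o(1)}$ and $\|\nabla^2W_\theta\|_{W_0,2}\le N^{1/2+o(1)}$ for $|\theta-\theta_0|\le N^{-1/4}$.
\item[(G3)] $\|W_\theta-W_0\|_{W_\theta+W_0,2}\ge N^c$ for $|\theta-\theta_0|\ge N^{-1/4}$.
\item[(G4)] $\|\nabla W_\theta\|_{W_\theta,2}\le N^C$ for all $\theta$.
\end{enumerate}
The rest of the proof uses only these estimates and the fact that $W_\theta-W_0$ is $C^2$ in the Hilbert--Schmidt norm.

Put $\theta=\theta_0+\J^{-1/2}u$ and $A=A(u)=W_0^{-1/2}(W_\theta-W_0)W_0^{-1/2}$. By (G1) and (G2), for $|\theta-\theta_0|\le N^{-1/4}$,
\begin{equation}\label{taylor}
\begin{gathered}
\|A(u)\|+\|\nabla A(u)-\nabla A(0)\|_2\le N^{o(1)}|\theta-\theta_0|,\\
\|u^\top\nabla A(0)\|_2^2=2|u|^2\big(1+O(N^{-1/2})\big).
\end{gathered}
\end{equation}
For a symmetric Hilbert--Schmidt operator $G$, let $Q(G)$ be the centered quadratic form with kernel $G$ in the observations whitened by $W_0^{-1/2}$. Under $\P_{\theta_0}$ it is a sum $\sum_j\lambda_j(G)(\zeta_j^2-1)$ with independent standard normal $\zeta_j$, and $\E|Q(G)|^p\le C_p\|G\|_2^p$. The log-likelihood ratio is
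$$
\Lambda=\tfrac12Q\big(A(1+A)^{-1}\big)+\tfrac12\tr\big(A(1+A)^{-1}-\log(1+A)\big).
$$
By the Sobolev embedding theorem, it has a version of class $C^1$ in $\theta$. Fix $p>d$.

\subsection{The local expansion}
Put $\Delta=\frac12Q(\nabla A(0))$. Since $\|\nabla A(0)\|\to0$, Lyapunov's theorem and \eqref{taylor} give $\Delta\Rightarrow N(0,\Id)$.

Let $r=N^{1/10}$. On the ball $|u|\le r$, the first bound in \eqref{taylor} is at most $\eta=N^{-2/5+o(1)}$. Hence the gradient of $A(1+A)^{-1}$ differs from $\nabla A(0)$ by $O(\eta)$ in the Hilbert--Schmidt norm. The field $\frac12Q(A(1+A)^{-1})-u^\top\Delta$ thus vanishes at $u=0$ and has gradient $O(\eta)$ in $L^p(\P_{\theta_0})$. By Morrey's inequality, its supremum over the ball is $O_\P(\eta r)$.

The trace in $\Lambda$ equals $-\frac12\|A\|_2^2(1+O(\eta))=-|u|^2+O(\eta r^2)$. Since $\eta r^2\to0$,
\begin{equation}\label{unif}
\sup_{|u|\le r}\big|\Lambda-u^\top\Delta+\tfrac12|u|^2\big|\xrightarrow{\ \P\ }0 .
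\end{equation}
This proves the LAN property.

\subsection{Localization of the MLE}
With $D=(W_\theta+W_0)^{-1/2}(W_\theta-W_0)(W_\theta+W_0)^{-1/2}$, the Hellinger affinity satisfies
$$
\E_{\theta_0}e^{\Lambda/2}=\det(1-D^2)^{1/4}\le\exp\big(-\tfrac14\|D\|_2^2\big).
$$
If $|\theta-\theta_0|\le N^{-1/4}$, then $\|D\|_2\ge\frac13\|A\|_2\ge c|u|$ by \eqref{taylor}. Together with (G3), this shows that the affinity is at most $\exp(-N^c)$ whenever $|u|\ge r$.

Let $Y=e^{\Lambda/p}$. Under $\P_\theta$ the score is a centered quadratic form, so (G4) gives
$$
\E_{\theta_0}|\nabla_\theta Y|^p=p^{-p}\,\E_\theta|\nabla_\theta\Lambda|^p\le N^C .
$$
By Morrey's inequality, there is $C'$ such that, with probability tending to one, $Y$ varies by less than $\frac12$ over distances $N^{-C'}$ in $\Theta$. The set $\{\theta\in\Theta:|u|\ge r\}$ has an $N^{-C'}$-net whose size is polynomial in $N$. At each point of the net, $\P_{\theta_0}(Y\ge\frac12)\le2^{p/2}\exp(-N^c)$.

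Therefore $Y<1=Y(\theta_0)$ on this whole set with probability tending to one. The MLE then lies in the ball $|u|\le r$, and \eqref{unif} gives $\J^{1/2}(\widehat\theta-\theta_0)=\Delta+o_\P(1)$. \qed

\section{Proofs of Theorems \ref{thm:smooth} and \ref{thm:fbm}}\label{sec:ex}

\subsection{The key lemma}
Consider the model \eqref{smooth}. Let $U=U_\psi$, $\nu=\nu_\psi$, $w=a|y|-U\ge0$, $N=TR+L$ and $m=\nu([-R,R])$.

The obstacle satisfies $|\psi(x+t)-\psi(x)|\le CL(|t|/R)^\gamma$ with $\gamma=\min(\alpha,\frac12)$. By translation invariance and \eqref{Ubasic}, the same bound holds for $|U(z+t)-U(z)|$. The Hadamard representation shows that $U(x+\i y)\downarrow U(x)$ as $y\downarrow0$, so $U$ is continuous. The regularization in the definition of $U$ affects only a polar set, hence $U\le-\psi$ on $\Real$. Finally, $U=-\psi$ on the support of $\nu$. Indeed, near a point where $U<-\psi$, Poisson modification keeps $U$ in $\Sub_\psi$, so $U$ is harmonic there.

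\begin{lem}\label{lem:key}
The following estimates hold uniformly over $\Theta$.
\begin{enumerate}
\item[(a)] $\nu\le\frac T{2\pi}d\lambda$ outside $[-R,R]$.
\item[(b)] $\nu(I)\le CN(|I|/R)^\gamma$ for intervals with $|I|\le2R$.
\item[(c)] $c_1LR/y\le w(\i y)\le C_1L(R+L/T)/y$ for $y\ge R$.
\item[(d)] If $L\ge\kappa TR$ for some $\kappa>0$, then
$$
m-\frac{TR}\pi\ge\frac{c_\kappa L}{\log(2+L/(TR))}.
$$
In all cases, $m\ge cN/\log N$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Off the support of $\nu$, the function $w$ is subharmonic. At the points of the support outside the band it attains its minimum $0$. So $w$ is subharmonic in $\Com\setminus[-R,R]$, which is the claim.

(b) In the upper half-plane, $w$ is the Poisson integral of a H\"older function. Hence $\partial_yU\le a+CLR^{-\gamma}y^{\gamma-1}$, and \eqref{poisson} applies.

(c) The lower bound follows from $w\ge\mathcal P\psi$. For the upper bound, fix a smooth compactly supported $\chi\ge\one_{[-1,1]}$ and put $R'=R+CL/T$. If $C$ is large, then $a+\frac L{2R'}|D|\chi\ge0$, and so $a|y|-\frac L2\mathcal P\chi(z/R')\in\Sub_\psi$. Thus $w(\i y)\le\frac L2\mathcal P\chi(\i y/R')\le CLR'/y$.

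(d) Put $m'=m-TR/\pi$. By \eqref{poisson} and (a),
$$
-\partial_yw(\i y)=\int_\Real\frac y{y^2+t^2}\Big(d\nu-\frac T{2\pi}dt\Big)\le\frac my-\frac{TR}\pi\frac y{y^2+R^2}\le\frac{m'}y+\frac{TR^3}{y^3}.
$$
Integrate from $y_1=sR$ to $y_2=s'(R+L/T)$, where $s'>s\ge1$. By (c),
$$
m'\log\frac{y_2}{y_1}\ge\frac{c_1L}s-\frac{C_1L}{s'}-\frac L{2\kappa s^2}.
$$
Choosing first $s$ and then $s'$ large gives the first claim. If $L\le\kappa TR$ with $\kappa$ small, then $m\ge TR/4$ by \eqref{nuleb}. The two cases together give the second claim.
\end{proof}

\subsection{Verification of (A1)--(A4)}\label{sec:ver}
We treat both models at once by writing
$$
f_\vartheta=\exp(\vartheta_1-\vartheta_2q(\lambda)).
$$
For \eqref{smooth}, take $q=|\lambda|^\alpha/L$ and $\vartheta=(\log\sigma^2,L\beta)$, with $N$ as above. The functions $F_\vartheta$ are $(L+C,\min(1,1/T),b)$-regular.

For \eqref{fbm}, let $\vartheta_2=2H-1$, and let $e^{\vartheta_1}$ be the coefficient of $|\lambda|^{1-2H}$. Enlarge the parameter set to a box with $\vartheta_2$ in a compact subset of $(\frac12,1)$. Define $R$ by $f_{\theta_0}(R)=\eps$ and put $N=TR$, so that $\log N\asymp\log(T/\eps)$. For now we replace this model by its truncation, $q=\log(|\lambda|\vee\tau)$ with $\tau=N^{-C_0}$ and $C_0$ large. The functions $F_\vartheta$ are then $(C\log N,\tau,0)$-regular.

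In both cases, the change of coordinates does not affect the conclusions. Its quadratic term on the local scale is at most $N^{-1+o(1)}$, whereas $\|\J^{1/2}\|\le N^{1/2+o(1)}$, and the expansion \eqref{unif} is uniform.

\emph{Upper bounds.} Put $\rho=f_{\vartheta_0}/(f_{\vartheta_0}+\eps)$ and $v=\vartheta-\vartheta_0$. Then
$$
\nabla\log F_{\vartheta_0}=\rho\,(1,-q)^\top,\qquad r_\vartheta=\rho\,e^{v_1-v_2q}(1,-q)^\top(1,-q).
$$
For $|v|\le N^{-1/4}$, the entries are bounded by $N^{o(1)}(1+|\lambda|/R)^{-s}$ with a fixed $s>\frac12$. For \eqref{smooth} the bound is simply $C(1+|\lambda|/R)^{-1}$. For all $\vartheta$ in the box,
$$
|g_\vartheta|\le C(1+|\lambda|/N^C)^{-s},\qquad|\nabla\log F_\vartheta|\le N^C(1+|\lambda|/N^C)^{-s}.
$$
The latter bound gives (A4).

All these functions are ratios of exponential polynomials in $q$, each with a bounded number of coefficients. By Rolle's theorem they have a bounded number of monotonicity intervals. So the variation of each of them over $\{|\lambda|\ge t\}$ is at most $C$ times its supremum there. Moreover, $M(t)\le C\log N+\log(1+t/R)$, and $\nu([-t,t])\le C(N+Tt)$ by \eqref{nuleb}. Summing over dyadic ranges of $|\lambda|$ gives all the upper bounds in (A1)--(A3).

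\emph{Lower bounds.} For \eqref{smooth}, let $\mathcal B=[-R,R]$. For small $\eta$ and $v\ne0$, the subset of $\mathcal B$ on which $|v_1-v_2q|\le\eta|v|$ is covered by two intervals of length $CR\eta^{\min(1,1/\alpha)}$. Take $\eta$ to be a large negative power of $\log N$. Parts (b) and (d) of Lemma \ref{lem:key} then give
\begin{equation}\label{spread}
\nu\big\{\lambda\in\mathcal B:|v_1-v_2q(\lambda)|\ge N^{-o(1)}|v|\big\}\ge N^{1-o(1)},
\end{equation}
uniformly in $v$. For \eqref{fbm}, let $\mathcal B=[R,2R]$. There $|v_1-v_2q|\ge c|v|/\log N$ on an interval of length $cR$. By \eqref{nuleb}, estimate \eqref{spread} holds for $\nu$ and for all $\nu_\vartheta$. In both cases $\rho\ge\frac13$ on $\mathcal B$, which completes (A1).

To check (A3) for \eqref{smooth}, let $\vartheta_*$ be that of the two points $\vartheta,\vartheta_0$ which has the smaller $\beta$. Then $F_\vartheta+F_{\vartheta_0}\asymp F_{\vartheta_*}$. Enlarging $b$, we can take the mode measure and the band of $\vartheta_*$ as $\nu_\vartheta$ and $\mathcal B$, and \eqref{spread} holds for them. In both models, $f_\vartheta+f_{\vartheta_0}\ge\eps/2$ on $\mathcal B$. Therefore on this set
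$$
|g_\vartheta|\ge\tfrac15\big|\tanh\tfrac12(v_1-v_2q)\big|,
$$
and $\int g_\vartheta^2d\nu_\vartheta\ge N^{1/2-o(1)}$ for $|v|\ge N^{-1/4}$. This verifies (A3) and proves Theorem \ref{thm:smooth}(1).

\subsection{Proof of Theorem \ref{thm:fbm}}
The truncated model satisfies (G1)--(G4). Denote its covariance operators by $\widetilde W_\vartheta$. The true operators are $W_\vartheta=\widetilde W_\vartheta+E_\vartheta$ with $E_\vartheta\ge0$, and for $j\le2$
$$
\|\nabla^jE_\vartheta\|_1\le C\frac T\eps\int_0^\tau\lambda^{-\vartheta_2}\log^2\lambda\,d\lambda\le\frac1N
$$
if $C_0$ is large. Since $\widetilde W_\vartheta\ge1$, we have $\widetilde W_\vartheta\le W_\vartheta\le(1+1/N)\widetilde W_\vartheta$. Passing from $\widetilde W$ to $W$ thus changes each norm in (G1)--(G4) by a factor $1+O(1/N)$ and an additive term $O(1/N)$. This includes the norm $\|v^\top\nabla W_{\vartheta_0}\|_{W_0,2}=(2v^\top\I v)^{1/2}$ for $|v|=1$.

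By Corollary \ref{cor:W}, $\J$ differs from Whittle's matrix of the truncated model by at most $N^{o(1)}$. The truncation changes Whittle's matrix by $O(T\tau\log^2\tau)$. Hence the true model satisfies (G1)--(G4) with $\I^W$ in place of $\J$, and Section \ref{sec:lan} applies. \qed

\subsection{Proof of Theorem \ref{thm:smooth}(2)}
By assertion (1) we may replace $\I$ with $\J$, and we may use the coordinates $\vartheta$. Suppose that $L/(TR)\to0$. Then \eqref{nuleb}, \eqref{mix} and the upper bounds of Section \ref{sec:ver} give
$$
\|\J-\I^W\|\le CL\log(2+TR/L)=o(TR),
$$
whereas $\I^W\ge cTR\,\Id$. So Whittle's formula is correct.

Suppose instead that $L\ge\kappa TR$ along a sequence. Then $N\asymp L$, and $\rho\to1$ uniformly on $\{|\lambda|\le R(1-L^{-1/2})\}$. By Lemma \ref{lem:key}, the rest of the band has $\nu$-measure at most $CL^{1-\gamma/2}=o(m)$. Hence, by part (d) of the lemma,
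$$
2\J_{11}\ge(1-o(1))m\ge(1+c)TR/\pi .
$$
Since $2\I^W_{11}\sim TR/\pi$, Whittle's formula fails. \qed

\subsection{Proof of Theorem \ref{thm:smooth}(3)}
In the original coordinates, $\nabla\log F_\theta=\rho\,(1,-\beta|\lambda|^\alpha)^\top$. By Lemma \ref{lem:key}(a), the frequencies outside the band contribute $O(R)$ to $\J_{11}$ and $O(RL^2)$ to $\J_{22}$. For $\alpha<1$, assertion (2) applies, and the first row of the table follows from \eqref{whittle} by dominated convergence.

\subsubsection{The case $\alpha=1$}
We solve the obstacle problem explicitly. Put $r_1=\pi L/(2\beta\mathbf K')$ and $r_2=r_1/k$. Let $\omega$ be the conformal map of the first quadrant onto the half-strip $\{\Re\omega>0,\ 0<\Im\omega<\beta/2\}$ determined by
$$
\cosh^2\frac{\pi\omega(z)}\beta=\frac{1-r_1^2/z^2}{k'^2}.
$$
Define $V$ by $V_y+\i V_x=\omega$ and $V(0)=-L/2$, and extend it to be even in $x$ and in $y$. On the imaginary axis $\omega$ is real, so $V$ is harmonic off $\Real$. On the real axis $V_y(x+\i0)\ge0$, so $V$ is subharmonic. Since $\omega=a+O(z^{-2})$ at infinity, $V-a|y|$ is bounded.

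On the positive half-axis, $V_x=\beta/2$ on $(0,r_1)$ and $V_x=0$ on $(r_2,\infty)$. On $(r_1,r_2)$ we have $V_y=0$, while $V_x$ decreases from $\beta/2$ to $0$. Integrating by parts and substituting $t=\pi V_x/\beta$, we get
$$
V(r_2)-V(0)=\frac\beta\pi\int_0^{\pi/2}\frac{r_1\,dt}{\sqrt{1-k'^2\cos^2t}}=\frac L2 .
$$
It follows that $r_1<R<r_2$ and that $V\le-\psi$ on $\Real$. Equality holds on the set $S=\{|x|\le r_1\}\cup\{|x|\ge r_2\}$, off which $V$ is harmonic. For any $V'\in\Sub_\psi$, the function $V'-V$ is bounded from above, subharmonic off $S$ and nonpositive on $S$. Hence $V'\le V$, and so $V=U$.

Thus on $[-r_1,r_1]$ the mode measure has the density
$$
\frac{V_y}\pi=\frac\beta{\pi^2}\operatorname{arsinh}\frac{\sqrt{r_1^2-\lambda^2}}{k'|\lambda|}.
$$
On this interval $\rho\to1$ uniformly, and the set $\{|\lambda|\ge r_2\}$ contributes $o(1)$ to $\J$. Integration by parts gives
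$$
\int_{-r_1}^{r_1}|\lambda|^jd\nu=\frac{2\beta r_1^{j+1}}{\pi^2(j+1)}\int_0^1\frac{s^jds}{\sqrt{(1-s^2)(1-k^2s^2)}}.
$$
For $j=0,1,2$, the last integral equals $\mathbf K$, $\pi T/(2\beta k)$ and $(\mathbf K-\mathbf E)/k^2$. This yields the second row.

\subsubsection{The case $\alpha>1$}
Now $R=o(L)$ and $N\asymp L$, and Lemma \ref{lem:key} gives $cL/\log L\le m\le CL$. Put $r=(m/\beta)^{1/\alpha}$, so that $r=o(m)$ and $R/r\ge c$. Let $\mu$ be the image of $m^{-1}\nu|_{[-R,R]}$ under $\lambda\mapsto\lambda/r$. Since $U$ is even in $x$, the Hadamard representation reads
\begin{equation}\label{rep}
U(rz)=m\int\log|z-t|\,d\mu(t)+\Omega(rz)-\frac L2-m\varkappa,
\end{equation}
where $\varkappa$ is a constant and
$$
\Omega(z)=\int_R^\infty\log|1-z^2/t^2|\,d\nu(t).
$$
By Lemma \ref{lem:key}(a), $|\Omega(x)|\le Ca|x|$ and $0\le\Omega(\i y)\le ay$. The obstacle conditions on the band become
\begin{equation}\label{frost}
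\int\log|s-t|\,d\mu(t)-Q_\eps(s)\le\varkappa,\qquad|s|\le R/r,
\end{equation}
with equality on the support of $\mu$. Here $Q_\eps(s)=\frac12|s|^\alpha-\Omega(rs)/m=\frac12|s|^\alpha+o(1)|s|$.

Averaging \eqref{frost} over $[-c,c]$ gives $\varkappa\ge-C$. At the right endpoint $s_*$ of the support, $\varkappa\le\log(2s_*)-Q_\eps(s_*)$. Hence both $\varkappa$ and $s_*$ are bounded. Then \eqref{rep} implies that, for $y\ge r$,
$$
U(\i y)=m\log(y/r)-L/2+O(m)+\Omega(\i y).
$$
At $y=m/a$, the bound $U\le ay$ gives $m\log(y/r)\le L/2+O(m)$. At $y=L\log L$, Lemma \ref{lem:key}(c) gives $U(\i y)\ge ay-o(L)$, and hence $m\log(y/r)\ge L/2-o(L)-O(m)$. In both cases $\log(y/r)\sim(1-1/\alpha)\log L$. Consequently $m\sim m_\eps$ and $R/r\to\infty$.

On any fixed large interval, the conditions \eqref{frost} characterize $\mu$ as the minimizer of
$$
\iint\log\frac1{|s-t|}\,d\mu\,d\mu+2\int Q_\eps\,d\mu
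$$
among probability measures \cite[Theorems I.1.3, I.3.3]{ST}. On such an interval $Q_\eps\to\frac12|s|^\alpha$ uniformly. By lower semicontinuity of the energy and uniqueness of the minimizer, $\mu$ converges weakly to the minimizer for the field $\frac12|s|^\alpha$. The latter is the Ullman distribution \cite[Theorem IV.5.1]{ST}, that is, the law of
$$
(2\gamma_\alpha\zeta)^{1/\alpha}\cos\pi\zeta',\qquad\gamma_\alpha=\frac{\sqrt\pi\,\Gamma(\frac\alpha2)}{2\,\Gamma(\frac{\alpha+1}2)},
$$
with $\zeta,\zeta'$ independent and uniform on $[0,1]$. Its absolute moments of orders $\alpha$ and $2\alpha$ are $1/\alpha$ and $c_\alpha$.

Finally, on the support of $\mu$ we have $\beta|\lambda|^\alpha=m|s|^\alpha=o(L)$, so $\rho\to1$ uniformly there. The frequencies outside the band are negligible, since $R=o(m)$ and $RL^2=o(m^3)$. This yields the third row. \qed

\begin{thebibliography}{99}

\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential I, \emph{Comm. Math. Phys.} 337 (2015), 1397--1463.

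\bibitem{BD} J. Breuer and M. Duits, The Nevai condition and a local law of large numbers for orthogonal polynomial ensembles, \emph{Adv. Math.} 265 (2014), 441--484.

\bibitem{CS} C. Cai and Y. Shang, Local asymptotic normality for mixed fractional Brownian motion under high-frequency observation, arXiv:2601.02622.

\bibitem{Ca} S. Castruccio, A general framework for identifiability and estimation of microergodic parameters: the Mat\'ern model and beyond, arXiv:2612.10006.

\bibitem{CC} C. Charlier and T. Claeys, Asymptotics for Toeplitz determinants: perturbation of symbols with a gap, \emph{J. Math. Phys.} 56 (2015), 022705.

\bibitem{CK} P. Chigansky and M. Kleptsyna, Estimation of the Hurst parameter from continuous noisy data, \emph{Electron. J. Stat.} 17 (2023), 2343--2385.

\bibitem{Da} R. Dahlhaus, Efficient parameter estimation for self-similar processes, \emph{Ann. Statist.} 17 (1989), 1749--1766.

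\bibitem{dB} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{DM} H. Dym and H. P. McKean, \emph{Gaussian Processes, Function Theory, and the Inverse Spectral Problem}, Academic Press, 1976.

\bibitem{DY} K. O. Dzhaparidze and A. M. Yaglom, Spectrum parameter estimation in time series analysis, in \emph{Developments in Statistics}, Vol. 4, Academic Press, 1983, 1--96.

\bibitem{Gi} M. S. Ginovyan, Local asymptotic normality of the Gaussian family of distributions, \emph{Zap. Nauchn. Sem. LOMI} 136 (1984), 13--26.

\bibitem{HK} W. K. Hayman and P. B. Kennedy, \emph{Subharmonic Functions}, Vol. I, Academic Press, 1976.

\bibitem{IKh} I. A. Ibragimov and R. Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}, Springer, 1981.

\bibitem{Kac} M. Kac, Toeplitz matrices, translation kernels and a related problem in probability theory, \emph{Duke Math. J.} 21 (1954), 501--509.

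\bibitem{Ko} P. Koosis, \emph{The Logarithmic Integral II}, Cambridge University Press, 1992.

\bibitem{LW} H. J. Landau and H. Widom, Eigenvalue distribution of time and frequency limiting, \emph{J. Math. Anal. Appl.} 77 (1980), 469--481.

\bibitem{LS} Yu. I. Lyubarskii and K. Seip, Weighted Paley--Wiener spaces, \emph{J. Amer. Math. Soc.} 15 (2002), 979--1006.

\bibitem{QBL} A. Qaqish, S. Banerjee and D. Li, Sharp asymptotic theory of maximum likelihood estimation for Gaussian processes with an RBF kernel, arXiv:2610.10080.

\bibitem{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge University Press, 1995.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem{Si} B. Simon, Weak convergence of CD kernels and applications, \emph{Duke Math. J.} 146 (2009), 305--330.

\bibitem{Sl} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, \emph{J. Math. and Phys.} 44 (1965), 99--140.

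\bibitem{SZ} V. N. Solev and A. Zerbet, Conditions of the local asymptotic normality for Gaussian stationary random processes, \emph{Zap. Nauchn. Sem. POMI} 278 (2001), 225--247.

\bibitem{vdV} A. W. van der Vaart, \emph{Asymptotic Statistics}, Cambridge University Press, 1998.

\bibitem{Wh} P. Whittle, Estimation and information in stationary time series, \emph{Ark. Mat.} 2 (1953), 423--434.

\bibitem{Wi} H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations. II, \emph{Arch. Rational Mech. Anal.} 17 (1964), 215--229.

\end{thebibliography}

\end{document}
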